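\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RRd}{\mathbb{R}^d}
\newcommand{\pvint}{\,\mathrm{p.v.}\!\!\int}
\newcommand{\Ase}{\mathbb{A}_{s,\epsilon}}
\newcommand{\kse}{k_{s,\epsilon}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\DAs}{(-\Delta_{\Ase})^s}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title{Nonlocal Meyers' Example via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlocal equations, fractional Laplacian, Meyers' example}

\begin{abstract}
We give a short proof of the nonlocal Meyers' example of Balci, Diening, Kassmann and Lee, including the exact relation between the coefficient and the exponent of the solution. One integration by parts reduces their operator to the standard fractional Laplacian. The argument is the same for all $d\geq2$ and $s\in(0,1)$, and it does not use the Fourier transform.
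\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of elliptic equations with measurable coefficients are slightly more regular than their energy suggests. Explicit singular solutions show where this gain has to stop. This paper concerns such a solution for the nonlocal equation
\begin{align}\label{eq:intro}
\pvint_{\RRd}\frac{u(x)-u(y)}{|x-y|^{d+2s}}\,a(x,y)\,dy=0,
\end{align}
where $a$ is symmetric and lies between two positive constants. The example was found by Balci, Diening, Kassmann and Lee \cite{BDKL25}. It is easy to write down, but their verification requires a long computation with tempered distributions. We give an elementary proof of their result.

\medskip

\textbf{Theorem} [see Theorem \ref{thm:main}]. \emph{Let $d\geq 2$, $s\in(0,1)$ and $\epsilon\in(0,\frac12]$. There is $\delta=\delta(\epsilon)\in(0,\frac12)$ such that $u_\delta(x)=|x|^{-\delta}x_1$ belongs to $W^{s,2}_\loc(\RRd)$ and solves \eqref{eq:intro} with the coefficient $a_\epsilon$ from \eqref{eq:model}. Moreover:
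\begin{enumerate}[label=\textup{(\alph*)}]
\item The closure of the range of $a_\epsilon$ is $[1-\frac{1+2s}{2}\epsilon,\,1+\frac{d-1}{2}\epsilon]$.
\item The exponent $\delta$ increases strictly with $\epsilon$, and $\delta\leq\epsilon\leq C(d,s)\delta$.
\item For $t>0$ and $q\in(1,\infty)$, we have $u_\delta\in W^{t,q}_\loc$ exactly when $1-\delta>t-\frac dq$.
\end{enumerate}}

\medskip

We add some remarks on the relation to \cite{BDKL25}.

\begin{itemize}
\item[(i)] The coefficient, the solution and the formula \eqref{eq:b} linking $\epsilon$ and $\delta$ are those of \cite{BDKL25}. Our contribution is the proof, whose new step is Lemma \ref{lem:parts}. No result of \cite{BDKL25} is used.
\item[(ii)] The proof in \cite{BDKL25} is the only earlier one that we know. It writes the main integral as a convolution of two distributions, multiplies their Fourier transforms and inverts the resulting twelve terms. The case $d=2$ produces logarithms and twelve further terms. A long appendix justifies the convolution, its evaluation at a point and the product of the transforms. All of this is replaced here by Lemmas \ref{lem:power} and \ref{lem:parts}, which also show that the principal value exists.
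\item[(iii)] The limit $s\nearrow1$ and the weak form of the equation follow quickly, see Remark \ref{rem:limit} and Proposition \ref{prop:weak}. We do not treat the separate example for Riesz fractional gradients in \cite[Section 5]{BDKL25}.
\end{itemize}

\subsection{Regularity results and explicit formulas for nonlocal equations}
Self-improving properties for \eqref{eq:intro} are established in \cite{BR13,KMS15,Sch16,ABES19}. Under continuity assumptions on $a$ more is true, see \cite{MSY21} for Sobolev regularity and \cite{Now21} for H\"older regularity. The theorem above bounds the gain that is possible for merely measurable coefficients.

For $a\equiv1$ many explicit formulas are available. The action of $\Ds$ on a harmonic polynomial times a power of $|x|$ is classical. It is usually derived from Bochner's relation, see \cite{DKK17} and the references there. We need it for functions that may grow too fast for the integral to converge absolutely, and so we include a proof. That proof combines the heat semigroup representation of $\Ds$ (see \cite{Kwa17}) with a device used for radial powers by Bogdan, Dyda and Kim \cite[Sections 2 and 4]{BDK16}. One writes the function as a time integral of heat kernels, so that the semigroup acts by a shift in time.

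\subsection{The example in the local case}
Meyers' example \cite{Mey63}, in the form of \cite[Example 24]{BDGP22}, uses $\mathbb{A}_\epsilon(x)=(1-\epsilon)\Id+\epsilon\,\widehat x\otimes\widehat x$, where $\widehat x=x/|x|$. This coefficient changes only the angular part of the Laplacian:
\begin{align}\label{eq:local}
-\divergence(\mathbb{A}_\epsilon\nabla u_\delta)=-\Delta u_\delta+\frac{\epsilon}{|x|^{2}}\Delta_{S^{d-1}}u_\delta=\big(\delta(d-\delta)-(d-1)\epsilon\big)\frac{u_\delta}{|x|^{2}}.
\end{align}
Hence $u_\delta$ is a solution when $\epsilon=\frac{d-\delta}{d-1}\delta$.

\subsection{Strategy of the proof}
Our aim is the nonlocal counterpart \eqref{eq:formula} of \eqref{eq:local}. As in \cite{BDKL25}, scaling and rotation reduce the computation to the point $e_1$. Two steps remain.

\medskip

\textit{How to remove the coefficient.} The perturbation is angular in the nonlocal case as well. Let $K(y)=|y-e_1|^{-d-2s}$. Then $a_\epsilon(e_1,\cdot)K$ is a constant multiple of $K$ plus a derivative of $K$ in a direction tangent to the spheres around the origin. Integrating by parts, we are left with the kernel $K$ alone. No radial factor is differentiated in this process.

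\medskip

\textit{How to evaluate what remains.} The function that appears is a sum of powers of $|y|$ times harmonic polynomials of degree one and two. A single formula covers all terms, and $\Gamma(z+1)=z\Gamma(z)$ adds them up.

\subsection{Organization of the paper}
Section \ref{sec:equation} introduces the equation and determines the regularity of $u_\delta$. The main theorem is stated and proved in Section \ref{sec:example}. Section \ref{sec:weak} adds the weak formulation. Appendix \ref{app} proves the classical formula for $\Ds$.

\section{The nonlocal equation}\label{sec:equation}

Throughout, $d\geq2$, $s\in(0,1)$, $\epsilon,\delta\in[0,\frac12]$ and $u_\delta(x)=|x|^{-\delta}x_1$. We write $y=(y_1,y')\in\mathbb{R}\times\mathbb{R}^{d-1}$, and $B_R$ is the ball of radius $R$ around the origin. A principal value at $x$ is the limit of the integrals over $\{r<|x-y|<R\}$ as $r\to0$ and $R\to\infty$ independently. This includes the choice $r=1/R$ made in \cite{BDKL25}.

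\subsection{The fractional Laplacian of homogeneous functions}
We use the normalization
\begin{align*}
\Ds v(x)=c_{d,s}\pvint_{\RRd}\frac{v(x)-v(y)}{|x-y|^{d+2s}}\,dy,\qquad c_{d,s}=\frac{4^s\,\Gamma(\frac d2+s)}{\pi^{d/2}|\Gamma(-s)|}.
\end{align*}
The polynomials
\begin{align*}
P_1(y)=y_1,\qquad P_2(y)=y_1^2-\frac{|y'|^2}{d-1}
\end{align*}
are harmonic and equal $1$ at $e_1$. Set $G(z)=\Gamma(z+s)/\Gamma(z)$ for $z>0$, and $G(0)=0$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:power}
Let $\ell\in\{1,2\}$, $0\leq2z\leq\ell+1$ and $v(y)=|y|^{-2z}P_\ell(y)$. Then $\Ds v(e_1)$ exists, and
\begin{align*}
\Ds v(e_1)=4^s\,G(z)\,G\big(\tfrac d2+\ell-s-z\big).
\end{align*}
\end{lemma}

\subsection{Fractional Sobolev regularity}
Let $t=n+\sigma$ with an integer $n\geq0$ and $\sigma\in[0,1)$. As usual, $W^{t,q}$ consists of the functions in $W^{n,q}$ whose derivatives of order $n$ have finite Gagliardo seminorm of order $\sigma$. The last condition is omitted if $\sigma=0$.

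\begin{lemma}\label{lem:sobolev}
Let $\delta,t,R>0$ and $q\in(1,\infty)$. Then $u_\delta\in W^{t,q}(B_R)$ if and only if $\theta\coloneqq(1-\delta-t)q+d>0$.
\end{lemma}

\begin{proof}
By homogeneity we may take $R=1$. Away from the origin, $\nabla^ju_\delta$ is smooth and homogeneous of degree $1-\delta-j\neq0$. It does not vanish at $e_1$, since $u_\delta(\rho e_1)=\rho^{1-\delta}$. So it lies in $L^q(B_1)$ exactly when $(1-\delta-j)q+d>0$. If this holds for all $j\leq n$, these functions are the weak derivatives, because almost every line parallel to an axis misses the origin. Thus $u_\delta\in W^{n,q}(B_1)$ exactly when $\theta+\sigma q>0$.

It remains to consider $\sigma>0$ and $v\coloneqq\nabla^nu_\delta\in L^q(B_1)$. We restrict to $|y|<|x|$ by symmetry and substitute $x=\rho\omega$, $y=\rho\xi$. This gives
\begin{align*}
\int_{B_1}\int_{B_1}\frac{|v(x)-v(y)|^q}{|x-y|^{d+\sigma q}}\,dy\,dx
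=2\int_0^1\rho^{\theta-1}\,d\rho\int_{S^{d-1}}\int_{B_1}\frac{|v(\omega)-v(\xi)|^q}{|\omega-\xi|^{d+\sigma q}}\,d\xi\,d\omega.
\end{align*}
The last double integral is positive, as $v$ is not constant. It is finite, as $v\in L^q(B_1)$ is Lipschitz near $S^{d-1}$. Hence the left-hand side is finite exactly when $\theta>0$.
\end{proof}

\subsection{Model with coefficients}
For distinct $x,y\neq0$, the model of \cite{BDKL25} is given by
\begin{align}\label{eq:model}
\begin{aligned}
\Ase(x)&=\big(1-\tfrac{1+2s}{2}\epsilon\big)\Id+\tfrac{d+2s}{2}\epsilon\,\widehat x\otimes\widehat x,\\
a_\epsilon(x,y)&=\tfrac12\big\langle(\Ase(x)+\Ase(y))\,\widehat{x-y},\widehat{x-y}\big\rangle,
\end{aligned}
\end{align}
and $\kse(x,y)=a_\epsilon(x,y)|x-y|^{-d-2s}$. For $0<r<R<\infty$ we put
\begin{align*}
I_{r,R}(x)=\int_{r<|x-y|<R}\kse(x,y)\big(u_\delta(x)-u_\delta(y)\big)\,dy.
\end{align*}
Then $\DAs u_\delta(x)$ is defined as the limit of $c_{d,s}I_{r,R}(x)$ as $r\to0$ and $R\to\infty$. The point $x=0$ plays no role: whatever value is assigned to $\Ase(0)$, oddness gives $I_{r,R}(0)=0$.

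\begin{lemma}[Scaling and rotation]\label{lem:symmetry}
For $x\neq0$ we have
\begin{align*}
I_{r,R}(x)=|x|^{-2s}u_\delta(x)\,I_{r/|x|,R/|x|}(e_1).
\end{align*}
\end{lemma}

\begin{proof}
Write $x=|x|Qe_1$ with $Q$ orthogonal, and substitute $y=|x|Q\xi$. Then $\kse(x,y)\,dy=|x|^{-2s}\kse(e_1,\xi)\,d\xi$. Since $Q_{11}=x_1/|x|$,
\begin{align*}
u_\delta(x)-u_\delta(y)=u_\delta(x)\big(1-u_\delta(\xi)\big)-|x|^{1-\delta}\sum_{j\geq2}Q_{1j}|\xi|^{-\delta}\xi_j.
\end{align*}
The sum is odd in $\xi'$, while the kernel and the domain are even in $\xi'$. So the sum does not contribute.
\end{proof}

\section{Nonlocal Meyers' example}\label{sec:example}

The relation between $\epsilon$ and $\delta$ found in \cite{BDKL25} is $\epsilon=b(\delta)$, where
\begin{align}\label{eq:b}
b(\delta)=\frac{N(\delta)}{D(\delta)},\qquad N(\delta)=\delta(d+2-2s-\delta),
\end{align}
and
\begin{align*}
D(\delta)=(d-1)\bigg[s\Big(\frac d2+1-s\Big)-\frac{\Gamma(\frac d2)\,\Gamma(1+s)\,\Gamma(\frac d2+2-s-\frac\delta2)\,\Gamma(1+\frac\delta2)}{\Gamma(\frac d2-s)\,\Gamma(\frac d2+1-\frac\delta2)\,\Gamma(s+\frac\delta2)}\bigg].
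\end{align*}
The following statement contains \cite[Theorem 4.1]{BDKL25} as well as the version given in the introduction of that paper.

\begin{theorem}[Nonlocal Meyers' example]\label{thm:main}
Let $d\geq2$ and $s\in(0,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\delta\in[0,\frac12]$, $t\in(0,1)$ and $q\in(1,\infty)$. Then $u_\delta\in W^{s,2}_\loc(\RRd)$, and
\begin{align*}
u_\delta\in W^{t,q}_\loc(B_1)\quad\Longleftrightarrow\quad1-\delta>t-\tfrac dq.
\end{align*}
If $\delta>0$, this equivalence holds for all $t>0$.
\item Let $\epsilon\in[0,\frac12]$. The eigenvalues of $\Ase$ lie in
\begin{align*}
\big[1-\tfrac{1+2s}{2}\epsilon,\,1+\tfrac{d-1}{2}\epsilon\big]\subset\big[\tfrac14,\,1+\tfrac{d-1}{4}\big],
\end{align*}
and the first interval is the closure of the range of $a_\epsilon$. In the spectral norm, $\|\log\Ase\|_{L^\infty(\RRd)}\leq\frac{1+d+4s}{2}\epsilon$.
\item There is $\delta_0=\delta_0(d,s)\in(0,\frac12)$ such that $b$ is a strictly increasing bijection from $[0,\delta_0]$ onto $[0,\frac12]$, with $\delta\leq b(\delta)\leq C(d,s)\delta$. If $\delta\in[0,\delta_0]$ and $\epsilon=b(\delta)$, then
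\begin{align*}
\DAs u_\delta(x)=0\qquad\text{for all }x\in\RRd\setminus\{0\}.
\end{align*}
\end{enumerate}
\end{theorem}

We first compute $\DAs u_\delta$ for arbitrary $\epsilon,\delta\in[0,\frac12]$ and then prove the theorem. The next lemma is the main step.

\begin{lemma}[Removing the coefficient]\label{lem:parts}
Let
\begin{align*}
w(y)=\big(1+|y|^{-2}\big)\big(P_1(y)-|y|^{-\delta}P_2(y)\big).
\end{align*}
Then $\DAs u_\delta(e_1)$ exists, and
\begin{align*}
\DAs u_\delta(e_1)=\Ds u_\delta(e_1)+\tfrac{d-1}{4}\epsilon\,\Ds(2u_\delta+w)(e_1).
\end{align*}
\end{lemma}

\begin{proof}
Put $h=y-e_1$ and $K(y)=|h|^{-d-2s}$. Any two of the vectors $e_1,y,h$ span a parallelogram of area $|y'|$. Therefore
\begin{align*}
\langle e_1,\widehat h\rangle^2=1-\frac{|y'|^2}{|h|^2},\qquad\langle\widehat y,\widehat h\rangle^2=1-\frac{|y'|^2}{|y|^2|h|^2}.
\end{align*}
The vector field $T(y)=|y|^2e_1-y_1y$ satisfies
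\begin{align}\label{eq:T}
T\cdot y=0,\qquad T\cdot e_1=|y'|^2,\qquad\divergence T=-(d-1)y_1.
\end{align}
In particular $T\cdot h=-|y'|^2$, so that $T\cdot\nabla K=(d+2s)|y'|^2|h|^{-2}K$. With \eqref{eq:model} we obtain
\begin{align}\label{eq:kernel}
\kse(e_1,y)=\big(1+\tfrac{d-1}{2}\epsilon\big)K-\tfrac\epsilon4\big(1+|y|^{-2}\big)\,T\cdot\nabla K.
\end{align}

Let $g=(1+|y|^{-2})(1-u_\delta)$. By \eqref{eq:T}, the derivative of a radial function along $T$ vanishes, and
\begin{align*}
\divergence(gT)=\big(1+|y|^{-2}\big)\Big(-(d-1)y_1\big(1-|y|^{-\delta}y_1\big)-|y|^{-\delta}|y'|^2\Big)=-(d-1)w.
\end{align*}
We multiply \eqref{eq:kernel} by $1-u_\delta$ and apply the divergence theorem to $KgT$ on $\Omega=\{y:r<|h|<R\}$, where $r<1<R$. The origin gives no boundary term, since $d\geq2$ and $gT$ is bounded near it. As $u_\delta(e_1)=1$ and $w(e_1)=0$, the result is
\begin{align*}
I_{r,R}(e_1)&=\big(1+\tfrac{d-1}{2}\epsilon\big)\int_\Omega\big(u_\delta(e_1)-u_\delta\big)K\,dy+\tfrac{d-1}{4}\epsilon\int_\Omega\big(w(e_1)-w\big)K\,dy\\
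&\quad-\tfrac\epsilon4\big(\Phi(R)-\Phi(r)\big),
\end{align*}
where
\begin{align*}
\Phi(\rho)=\int_{|h|=\rho}Kg\,T\cdot\widehat h\,dS=-\rho^{-2s}\int_{S^{d-1}}|\omega'|^2g(e_1+\rho\omega)\,d\omega.
\end{align*}

Both integrals over $\Omega$ converge as $r\to0$ and $R\to\infty$, by Lemma \ref{lem:power}. For the boundary terms, note that $g(e_1)=0$ and that $\nabla u_\delta$ is bounded outside $B_1$. Hence
\begin{align*}
g(e_1+h)=\begin{cases}\nabla g(e_1)\cdot h+O(|h|^2)&\text{as }h\to0,\\-u_\delta(h)+O(1)&\text{as }|h|\to\infty.\end{cases}
\end{align*}
The leading terms are odd in $h$ and do not contribute to $\Phi$. Thus $\Phi(r)=O(r^{2-2s})$ and $\Phi(R)=O(R^{-2s})$, and both tend to zero.
\end{proof}

To add up the terms, we set
\begin{align*}
m=\tfrac d2+1-s>1,\qquad\alpha=\tfrac\delta2,\qquad\beta=m-\alpha,\qquad H(z)=\frac{\Gamma(z+s)}{\Gamma(z+1)}\quad(z\geq0).
\end{align*}
Then $G(z)=zH(z)$ and $G(z+1)=(z+s)H(z)$. The functions in \eqref{eq:b} take the form
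\begin{align}\label{eq:ND}
N(\delta)=4\alpha\beta,\qquad D(\delta)=(d-1)\bigg[sm-\frac{G(1)G(m-1)}{H(\alpha)H(\beta)}\bigg].
\end{align}

\begin{corollary}[Explicit formula]\label{cor:formula}
For $\epsilon,\delta\in[0,\frac12]$ and $x\neq0$ we have
\begin{align}\label{eq:formula}
\DAs u_\delta(x)=4^{s-1}H(\alpha)H(\beta)\big(N(\delta)-\epsilon D(\delta)\big)\frac{u_\delta(x)}{|x|^{2s}}.
\end{align}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:symmetry} we may take $x=e_1$. We apply Lemma \ref{lem:power} to $u_\delta=|y|^{-2\alpha}P_1$ and to each term of
\begin{align*}
w=P_1+|y|^{-2}P_1-|y|^{-2\alpha}P_2-|y|^{-2\alpha-2}P_2.
\end{align*}
This gives
\begin{align*}
4^{-s}\Ds u_\delta(e_1)&=G(\alpha)G(\beta)=\alpha\beta\,H(\alpha)H(\beta),\\
4^{-s}\Ds w(e_1)&=0+G(1)G(m-1)-G(\alpha)G(\beta+1)-G(\alpha+1)G(\beta)\\
&=G(1)G(m-1)-(2\alpha\beta+sm)H(\alpha)H(\beta).
\end{align*}
Hence $(d-1)\Ds(2u_\delta+w)(e_1)=-4^sH(\alpha)H(\beta)D(\delta)$, and Lemma \ref{lem:parts} yields \eqref{eq:formula}.
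\end{proof}

\begin{remark}[The limit $s\nearrow1$]\label{rem:limit}
As $s\nearrow1$ we have $H\to1$ locally uniformly on $[0,\infty)$. So $N(\delta)\to\delta(d-\delta)$ and $D(\delta)\to d-1$, and \eqref{eq:formula} converges to \eqref{eq:local}. This recovers the robustness theorem in \cite[Section 4]{BDKL25}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Proof of (a).} For $\delta>0$ this is Lemma \ref{lem:sobolev}, since $1-\delta>0>s-\frac d2$. For $\delta=0$ and $t<1$, the function $u_0=x_1$ is smooth and the inequality is true.

\medskip

\textbf{Proof of (b).} The matrix $\Ase(x)$ has the eigenvalue $1+\frac{d-1}{2}\epsilon$ in the direction $x$ and the eigenvalue $1-\frac{1+2s}{2}\epsilon$ on $x^\perp$. So $a_\epsilon$ lies between these numbers. For unit vectors $x\neq y$ we have $a_\epsilon(x,y)=1-\frac{1+2s}{2}\epsilon+\frac{d+2s}{8}\epsilon|x-y|^2$, so every value in between is attained. Finally, $\log(1+\tau)\leq\tau$ for $\tau\geq0$, and $-\log(1-\tau)\leq2\tau$ for $\tau\in[0,\frac34]$. Therefore
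\begin{align*}
\|\log\Ase\|_{L^\infty(\RRd)}\leq\max\big\{\tfrac{d-1}{2},1+2s\big\}\,\epsilon\leq\tfrac{1+d+4s}{2}\epsilon.
\end{align*}

\textbf{Proof of (c).} On $[0,\frac12]$ the function $N$ is strictly increasing, and $(d-1)\delta\leq N(\delta)\leq2m\delta$. As in \cite{BDKL25}, we use that $D$ is monotone. By H\"older's inequality, the Beta integral
\begin{align*}
H(z)=\frac1{\Gamma(1-s)}\int_0^1\tau^{z+s-1}(1-\tau)^{-s}\,d\tau
\end{align*}
is log-convex. Thus $\alpha\mapsto H(\alpha)H(m-\alpha)$ is log-convex and symmetric about $\frac m2$, hence nonincreasing on $[0,\frac m2]$. By \eqref{eq:ND}, $D$ is nonincreasing on $[0,\frac12]$.

Since $G(1)=sH(0)$ and $H(m-1)=\frac{2m}{d}H(m)$, we have
\begin{align*}
\frac{D(0)}{d-1}=sm-s(m-1)\frac{2m}{d}=\frac{2ms^2}{d}\in(0,1),
\end{align*}
where the upper bound follows from $2m\leq d(2-s)$. So the continuous function $2N-D$ is negative at $0$ and positive at $\frac12$. Let $\delta_0\in(0,\frac12)$ be its zero. On $[0,\delta_0]$ we then have
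\begin{align*}
0<2N(\delta_0)=D(\delta_0)\leq D(\delta)<d-1.
\end{align*}
Hence $b=N/D$ is continuous and strictly increasing on this interval, with $b(0)=0$, $b(\delta_0)=\frac12$ and $\delta\leq b(\delta)\leq\frac{2m}{D(\delta_0)}\delta$. For $\epsilon=b(\delta)$ the right-hand side of \eqref{eq:formula} vanishes.
\end{proof}

\section{Weak formulation}\label{sec:weak}

This section is not needed for Theorem \ref{thm:main}. We check that $u_\delta$ is a weak solution across the origin, with the truncation at infinity used in \cite{BDKL25}. The comparison of the two truncations below follows \cite[Section 3]{BDKL25}, while the dominating function now comes from scaling.

\begin{proposition}\label{prop:weak}
Let $\delta\in[0,\delta_0]$, $\epsilon=b(\delta)$ and $\eta\in C_c^\infty(\RRd)$. Then
\begin{align*}
\lim_{R\to\infty}\int_{B_R}\int_{B_R}\kse(x,y)\big(u_\delta(x)-u_\delta(y)\big)\big(\eta(x)-\eta(y)\big)\,dy\,dx=0.
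\end{align*}
\end{proposition}

\begin{proof}
Denote the integrand by $E$, and let $\eta$ be supported in $B_L$. Then $E$ vanishes unless $x$ or $y$ lies in $B_L$. It is locally integrable, because $u_\delta\in W^{s,2}_\loc(\RRd)$.

Since $I_{r,R}(e_1)$ converges as $r\to0$ and $R\to\infty$ independently, it is bounded over all $0<r<R<\infty$. Lemma \ref{lem:symmetry} gives $|I_{r,R}(x)|\leq C|x|^{1-\delta-2s}$, which is locally integrable. By the symmetry of $\kse$, Theorem \ref{thm:main} and dominated convergence,
\begin{align*}
\iint_{r<|x-y|<R}E\,dy\,dx=2\int_{\RRd}\eta\,I_{r,R}\,dx\to0\qquad(r\to0,\ R\to\infty).
\end{align*}
So the integral of $E$ over $\{|x-y|<R\}$ tends to zero. For $R>2L$, the part of $\{E\neq0\}$ on which this set differs from $B_R\times B_R$ has one variable in $B_L$ and the other in $B_{R+L}\setminus B_{R-L}$. This part has measure $O(R^{d-1})$, and $E=O(R^{1-d-2s})$ on it. The two integrals therefore differ by $O(R^{-2s})$.
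\end{proof}

\appendix

\section{Computation via the heat kernel}\label{app}

Let $p_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$. We use $p_t*p_\tau=p_{t+\tau}$ and Euler's integral
\begin{align}\label{eq:euler}
\int_0^\infty\tau^{-\lambda-1}e^{-|y|^2/(4\tau)}\,d\tau=4^\lambda\,\Gamma(\lambda)\,|y|^{-2\lambda}\qquad(\lambda>0,\ y\neq0).
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:power}]
For $z=0$ the claim follows from the mean value property, so let $z>0$. The function $v$ is homogeneous of degree $\ell-2z\in[-1,\ell]$. Hence it is locally integrable, and its derivatives of order $\ell$ are bounded outside $B_1$.

\medskip

\textbf{Step 1: The principal value.} The function
\begin{align*}
M(\rho)=\int_{S^{d-1}}\big(v(e_1)-v(e_1+\rho\omega)\big)\,d\omega
\end{align*}
is locally integrable, and $M(\rho)=O(\rho^2)$ as $\rho\to0$. For $|h|\geq2$, Taylor's formula at $h$ gives
\begin{align*}
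v(e_1+h)=v(h)+(\ell-1)\,\partial_1v(h)+O(1).
\end{align*}
On spheres around the origin $v$ has mean zero, because $P_\ell$ does. For $\ell=2$ the same is true of the odd function $\partial_1v$. Thus $M$ is bounded on $[2,\infty)$. It follows that the principal value exists and is given by the absolutely convergent integral
\begin{align*}
\Ds v(e_1)=c_{d,s}\int_0^\infty M(\rho)\,\rho^{-1-2s}\,d\rho.
\end{align*}
By \eqref{eq:euler} we have $c_{d,s}|h|^{-d-2s}=|\Gamma(-s)|^{-1}\int_0^\infty p_t(h)\,t^{-1-s}\,dt$. Fubini's theorem in $(\rho,t)$ now yields
\begin{align}\label{eq:semigroup}
\Ds v(e_1)=\frac1{|\Gamma(-s)|}\int_0^\infty(v-p_t*v)(e_1)\,\frac{dt}{t^{1+s}}.
\end{align}

\textbf{Step 2: The heat flow of $v$.} Since $P_\ell$ is harmonic, direct differentiation gives
\begin{align*}
W_\tau(y)\coloneqq\tau^{-\frac d2-\ell}e^{-|y|^2/(4\tau)}P_\ell(y)=(4\pi)^{\frac d2}(-2)^\ell P_\ell(\nabla)p_\tau(y).
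\end{align*}
Hence $p_t*W_\tau=W_{t+\tau}$. Put $\gamma=\frac d2+\ell-z\geq1$. By \eqref{eq:euler} and then by convolution with $p_t$,
\begin{align}\label{eq:shift}
4^z\Gamma(z)\,v=\int_0^\infty\tau^{\gamma-1}W_\tau\,d\tau,\qquad4^z\Gamma(z)\,p_t*v=\int_0^\infty(\tau-t)_+^{\gamma-1}W_\tau\,d\tau.
\end{align}
Here $(\tau-t)_+^{\gamma-1}$ means $0$ for $\tau\leq t$. Fubini's theorem applies because the sign of $W_\tau(y)$ does not depend on $\tau$ and $p_t*|v|$ is finite.

\medskip

\textbf{Step 3: Evaluation.} We have
\begin{align*}
\frac1{|\Gamma(-s)|}\int_0^\infty\big(\tau^{\gamma-1}-(\tau-t)_+^{\gamma-1}\big)\frac{dt}{t^{1+s}}=\frac{\Gamma(\gamma)}{\Gamma(\gamma-s)}\,\tau^{\gamma-s-1}.
\end{align*}
Indeed, $|\Gamma(-s)|=\Gamma(1-s)/s$, and for $\gamma=1$ the integral equals $\tau^{-s}/s$. For $\gamma>1$ an integration by parts turns it into the Beta integral $\frac{\gamma-1}{s}\int_0^\tau(\tau-t)^{\gamma-2}t^{-s}\,dt$.

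We insert \eqref{eq:shift} into \eqref{eq:semigroup}. The integrand is nonnegative, so we may integrate in $t$ first. Using \eqref{eq:euler} once more, we get
\begin{align*}
4^z\Gamma(z)\,\Ds v(e_1)&=G(\gamma-s)\int_0^\infty\tau^{\gamma-s-1}W_\tau(e_1)\,d\tau\\
&=G(\gamma-s)\,4^{z+s}\,\Gamma(z+s).
\end{align*}
Dividing by $4^z\Gamma(z)$ proves the lemma.
\end{proof}

\begin{thebibliography}{BDGP22}
\small

\bibitem[ABES19]{ABES19}
P.~Auscher, S.~Bortz, M.~Egert and O.~Saari, \emph{Nonlocal self-improving properties: a functional analytic approach}, Tunis. J. Math. \textbf{1} (2019), 151--183.

\bibitem[BDGP22]{BDGP22}
A.~Kh.~Balci, L.~Diening, R.~Giova and A.~Passarelli di Napoli, \emph{Elliptic equations with degenerate weights}, SIAM J. Math. Anal. \textbf{54} (2022), 2373--2412.

\bibitem[BDKL25]{BDKL25}
A.~Kh.~Balci, L.~Diening, M.~Kassmann and H.-S.~Lee, \emph{Nonlocal Meyers' example}, preprint (2025), arXiv:2505.07786.

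\bibitem[BR13]{BR13}
R.~F.~Bass and H.~Ren, \emph{Meyers inequality and strong stability for stable-like operators}, J. Funct. Anal. \textbf{265} (2013), 28--48.

\bibitem[BDK16]{BDK16}
K.~Bogdan, B.~Dyda and P.~Kim, \emph{Hardy inequalities and non-explosion results for semigroups}, Potential Anal. \textbf{44} (2016), 229--247. arXiv:1412.7717.

\bibitem[DKK17]{DKK17}
B.~Dyda, A.~Kuznetsov and M.~Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. \textbf{45} (2017), 427--448. arXiv:1509.08529.

\bibitem[KMS15]{KMS15}
T.~Kuusi, G.~Mingione and Y.~Sire, \emph{Nonlocal self-improving properties}, Anal. PDE \textbf{8} (2015), 57--114.

\bibitem[Kwa17]{Kwa17}
M.~Kwa\'snicki, \emph{Ten equivalent definitions of the fractional Laplace operator}, Fract. Calc. Appl. Anal. \textbf{20} (2017), 7--51.

\bibitem[MSY21]{MSY21}
T.~Mengesha, A.~Schikorra and S.~Yeepo, \emph{Calderon-Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, Adv. Math. \textbf{383} (2021). arXiv:2001.11944.

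\bibitem[Mey63]{Mey63}
N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem[Now21]{Now21}
S.~Nowak, \emph{Higher H\"older regularity for nonlocal equations with irregular kernel}, Calc. Var. Partial Differential Equations \textbf{60} (2021). arXiv:2006.15906.

\end{thebibliography}

\end{document}
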